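\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BGo}{B\overline{\Gamma}^\omega_1}
\newcommand{\BGs}{B\overline{\Gamma}^\infty_1}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title[A section of the Godbillon-Vey homomorphism]
{An explicit section of the real analytic Godbillon-Vey homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston showed that the Godbillon-Vey homomorphism
$gv:H_3(\BGo;\Z)\to\R$ is onto. Kitano, Mitsumatsu and Morita recently proved
that it has a section, lifting the one found by Tsuboi in the smooth category.

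We give a short proof of their theorem by writing a section down. A rotation of
the hyperbolic plane is a product of two parabolic elements, and this lifts it
to the universal central extension of $\PSL(2,\R)$. An argument of Gauss on
ideal triangles shows that the lifts, once normalized, compose correctly. The
section is the quotient of the lifts made in $\SL(2,\R)$ and in $\PSL(2,\R)$.
No boundary has to be filled in and no homology group has to be computed.
\end{abstract}

\maketitle

\section{Introduction}

In 1972 Thurston \cite{thurston} discovered that the Godbillon-Vey number of a
codimension one foliation can take any real value. His examples on $S^3$ contain
Reeb components, so they are only smooth. He also obtained real analytic
examples, by joining foliated circle bundles whose holonomy lies in different
finite covers of $\PSL(2,\R)$; see Brooks' appendix to \cite{bott}. Thus
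$$
gv:H_3(B\overline{\Gamma}^r_1;\Z)\longrightarrow\R
$$
is onto for both $r=\infty$ and $r=\omega$, where $B\overline{\Gamma}^r_1$ is the
classifying space of transversely oriented codimension one Haefliger structures
of class $C^r$.

Tsuboi \cite{tsuboi} found a section for $r=\infty$. He computed the homology
group $H_2(\PSL(2,\R),\SO(2);\Z)\cong\R$, and closed up the corresponding
foliated bundles with Reeb components.

The case $r=\omega$ was settled by Kitano, Mitsumatsu and Morita \cite{kmm}, who
gave two proofs. Both start from Tsuboi's computation. The first replaces the
Reeb components by $3$-chains in a group $\R\rtimes\Z^2$ of affine maps, whose
third homology is shown to vanish by a spectral sequence. The second analyzes
$H_2$ of the amalgam of $\PSL(2,\R)$ and $\SL(2,\R)$ along $\SO(2)$, using the
theorem of Sah and Wagoner and the same affine group.

In the present paper we keep this amalgam, which is Thurston's, but we do not
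determine its homology. We exhibit one additive family of elements in the kernel
of its universal central extension and evaluate the Godbillon-Vey class on it.
The proof of the splitting quotes only the basic properties of universal central
extensions and the Bott-Thurston cocycle formula. Tsuboi's theorem enters at the
very end, to recognize the image of our section as his summand.

The ingredients are old. The lifting of parabolic elements is Steinberg's
\cite{steinberg}, and reflections in the sides of a hyperbolic polygon underlie
Thurston's examples. The additivity comes from Gauss's derivation of the area of
a hyperbolic triangle \cite[Chapter 16]{coxeter}. That dissections of hyperbolic
polygons are related to the homology of $\PSL(2,\R)$ is also well known; see
Dupont and Sah \cite{ds}. Our contribution is to run Gauss's argument inside a
central extension, and to observe that comparing two covers then gives a
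homomorphism.

\vspace{3mm}
Convention: Homology has integer coefficients, and groups are given the discrete
topology when their homology is taken. We write $[g,h]=ghg^{-1}h^{-1}$.

\section{Statement of the main results}

Let $P=\PSL(2,\R)$, and let $P_n\subset\Diff^\omega_+S^1$ be its $n$-fold cover,
acting on the $n$-fold cover of the circle. Each $P_n$ contains the rotation
group $\SO(2)$. Put
$$
\Gamma_T=P_1*_{\SO(2)}P_2,\qquad G_T=P_1*_{\SO(2)}P_2*_{\SO(2)}P_3*_{\SO(2)}\cdots .
$$
If a group $G$ acts on $S^1$ by orientation preserving analytic diffeomorphisms,
then taking total spaces of foliated circle bundles gives a homomorphism
$j:H_2(G)\to H_3(\BGo)$, natural in $G$. We put $\alpha=gv\circ j$, and write
$p:H_3(\BGo)\to H_3(\BGs)$ for the natural map.

Tsuboi's summand is described by the following result
\cite[Theorem 1.2]{tsuboi}. We quote his results in the form in which they are
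recalled in \cite[\S\S 2, 5, 7]{kmm}.

\begin{itemize}
\item[(T)] Filling in boundary tori defines a homomorphism
$\tau:H_2(G_T,\SO(2))\to H_3(\BGs)$, which is $p\circ j$ on classes coming from
$H_2(G_T)$. Its image $\mathcal T$ is mapped isomorphically onto $\R$ by $gv$.
\end{itemize}
The group $\mathcal T$ is \emph{Tsuboi's direct summand}. Our goal is
Theorem 2.1 of \cite{kmm}.

\begin{thm}[Kitano-Mitsumatsu-Morita]\label{th:main}
There is a homomorphism $\Phi:\R\to H_3(\BGo)$ with $gv\circ\Phi=\mathrm{id}$, so
that
$$
H_3(\BGo)=\Phi(\R)\oplus\operatorname{Ker}gv .
$$
Moreover $p$ restricts to an isomorphism from $\Phi(\R)$ onto $\mathcal T$.
\end{thm}

Our section is already defined in $H_2(\Gamma_T)$, and it is given by a formula.
This has the following consequence for the pair formed by the Euler class $\chi$
and $\alpha$. It was proved with the axiom of choice in \cite[Theorem 6.2]{kmm},
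and Remark 6.3 there asks for a proof that avoids it.

\begin{cor}\label{cor:circle}
The homomorphism $(\chi,\alpha):H_2(\Diff^\omega_+S^1)\to\Z\oplus\R$ has an
explicit section, constructed without the axiom of choice.
\end{cor}

These two statements are proved in \S 5. For completeness we add in \S 6 a short
proof that the summand contains all of Thurston's analytic cycles
\cite[Theorem 2.2, Remark 2.3, Corollary 2.4]{kmm}. This shows that our summand
is the same as that of \cite{kmm}. It is not used for Theorem \ref{th:main}.

\begin{thm}\label{th:all}
We have $j(H_2(G_T))=\Phi(\R)$. Consequently $\Phi\circ gv\circ\tau$ is a lift of
$\tau$ which extends $j$ and has image $\Phi(\R)$.
\end{thm}

\section{Strategy}

We first fix notation. Identify $S^1=\R/\Z$ with the boundary of the Poincar\'e
disk by $x\mapsto e^{2\pi ix}$, and $P$ with the group of orientation preserving
isometries of the disk. The universal cover $\widetilde P$ is the group of all
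lifts of elements of $P$ to diffeomorphisms of $\R$. It contains the translations
$T_s(x)=x+s$, which cover the rotations $R_s$. As in \cite{morita}, let
$$
\varphi_n(f)(x)=\tfrac1n f(nx)\qquad(f\in\Diff^\omega_+\R).
$$
For $f\in\widetilde P$ the map $\varphi_n(f)$ descends to a diffeomorphism
$\psi_n(f)$ of $S^1$. Then $P_n=\psi_n(\widetilde P)$ and $\psi_n(T_{ns})=R_s$.
The group $\widetilde P$ is perfect, being a connected semisimple Lie group.
Hence so are $P_n$ and $\Gamma_T$.

The group $H_2(\Gamma_T)$ is the kernel of the universal central extension of
$\Gamma_T$. Two lifts of the same rotation therefore differ by a homology class.
We construct one lift by means of $P_1$ and another by means of $P_2$. Each
depends on a pair of points $x,y$, and each satisfies the composition law
$c(x,y)c(y,z)=c(x,z)$. Their quotient is central, so it does not change when we
rotate the pair. It is thus a function of $y-x$, and the composition law says
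that this function is additive.

\section{Preliminaries on central extensions}

A perfect group $G$ has a universal central extension
$$
0\to H_2(G)\to\widehat G\to G\to1 .
$$
We use two standard facts; see \cite[\S 5]{milnor} and \cite[Chapter IV]{brown}.

\begin{itemize}
\item[(U1)] The group $\widehat G$ is perfect and all its central extensions
split. Hence a homomorphism $\widehat G\to Q$ lifts uniquely to any central
extension of $Q$.
\item[(U2)] Let $b$ be a real $2$-cocycle on $G$, and let $G\times_b\R$ be
$G\times\R$ with the product $(f,s)(g,t)=(fg,s+t+b(f,g))$. The lift
$\widehat G\to G\times_b\R$ restricts on $H_2(G)$ to the evaluation of $b$, up to
a universal sign.
\end{itemize}

Put $U=\widehat P$. The group $P$ acts on $U$ by conjugation through arbitrary
lifts. For $g,h\in P$ we write $[g,h]\in U$ for the commutator of arbitrary
lifts. In the next lemma, which is Steinberg's argument \cite[\S 6]{steinberg},
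the identity counts as parabolic.

\begin{lem}\label{lem:par}
The parabolic elements $u\in P$ have lifts $\hat u\in U$ such that
$\widehat{gug^{-1}}=g\hat ug^{-1}$ for all $g\in P$, and
$\widehat{uv}=\hat u\hat v$ whenever $u$ and $v$ fix a common point of $S^1$.
\end{lem}

\begin{proof}
Put $\hat1=1$. For $u\neq1$, choose $a\in P$ with $aua^{-1}=u^2$ and put
$\hat u=[a,u]$. This is a lift of $u$.

Use the upper half plane, with $u$ fixing $\infty$. Then $u$ belongs to the group
$N$ of the maps $u_t(w)=w+t$, and $a(w)=2w+r$ for some $r\in\R$. The commutator
$[u_s,u_t]$ is central, so it is additive in each of $s,t$ and is fixed by $a$.
Therefore
$$
[u_s,u_t]=[u_{2s},u_{2t}]=[u_s,u_t]^4,
$$
which gives $[u_{3s},u_t]=1$ for all $s,t$. So the preimage of $N$ in $U$ is
abelian. It follows that $u\mapsto[a,u]$ is a homomorphism on $N$. It also
follows that this homomorphism does not depend on $a$, since two choices of $a$
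differ by an element of $N$. This independence gives the equivariance.
\end{proof}

The one fact about the Godbillon-Vey class that we need is the formula of
Thurston and Bott \cite{bott77,bott}: up to a nonzero constant factor, $\alpha$ is
the evaluation of the $2$-cocycle
$$
b(f,g)=\int_0^1\log (f'\circ g)\;d\log g'\qquad(f,g\in\Diff^\infty_+S^1).
$$
We use the same letter for its pullbacks to $\Gamma_T$ and, by $\psi_1$, to
$\widetilde P$. Since $\psi_n(f)'(x)=f'(nx)$, we have
\begin{equation}\label{eq:cover}
b(\psi_nf,\psi_ng)=n\,b(f,g)\qquad(f,g\in\widetilde P).
\end{equation}

\begin{lem}\label{lem:beta}
There is a function $\beta:\widetilde P\to\R$ with
$\beta(fg)=\beta(f)+\beta(g)+b(f,g)$ and $\beta(T_s)=-4\pi^2s$.
\end{lem}

\begin{proof}
The group $\widetilde P\times_b\R$ is a Lie group. Its projection to
$\widetilde P$ splits smoothly, because $\widetilde P$ is semisimple and simply
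connected. This gives a smooth $\beta$ satisfying the first identity. As $b$
vanishes on translations, $\beta(T_s)=\lambda s$ for a constant $\lambda$.

Let $f_s,g_t\in\widetilde P$ be the flows of $X\partial_x$ and $Y\partial_x$,
where $X=\cos2\pi x$ and $Y=\sin2\pi x$. Apply $\partial_s\partial_t$ at $s=t=0$
to
$$
\beta(f_sg_t)-\beta(g_tf_s)=b(f_s,g_t)-b(g_t,f_s).
$$
The left side gives $d\beta\bigl((X'Y-Y'X)\partial_x\bigr)=-2\pi\lambda$. The right
side gives $\int_0^1(X'Y''-Y'X'')\,dx=8\pi^3$. Hence $\lambda=-4\pi^2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Let $q:U\to\widetilde P$ be the lift of $U\to P$ given by (U1). Its image contains
all commutators, so $q$ is onto. The following proposition is our version of
Gauss's argument.

\begin{prop}\label{prop:gauss}
There are elements $c(x,y)\in U$, defined for real numbers $x<y<x+1$, such that
\begin{itemize}
\item[(i)] $R_t\,c(x,y)\,R_t^{-1}=c(x+t,y+t)$ for all $t\in\R$,
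\item[(ii)] $c(x,y)\,c(y,z)=c(x,z)$ for $x<y<z<x+1$,
\item[(iii)] $q(c(x,y))=T_{2(x-y)}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $r_\ell$ for the reflection in a geodesic $\ell$. If $\ell$ and $m$ have a
common endpoint, then $r_\ell r_m$ is parabolic and fixes that point. Let
$\br{\ell}{m}\in U$ be its lift from Lemma \ref{lem:par}. This symbol is
$P$-equivariant, and
\begin{equation}\label{eq:chain}
\br{\ell}{m}\br{m}{\ell'}=\br{\ell}{\ell'}
\quad\text{if $\ell,m,\ell'$ have a common endpoint.}
\end{equation}
Denote by $\overline{xy}$ the geodesic joining the boundary points $x$ and $y$,
and by $d_x$ the diameter ending at $x$. For $x<y<z<x+1$ put
$$
e(x,y)=\br{d_x}{\overline{xy}}\br{\overline{xy}}{d_y},\qquad
\kappa=\br{\overline{xz}}{\overline{xy}}\br{\overline{xy}}{\overline{yz}}
\br{\overline{yz}}{\overline{xz}}.
$$
The element $\kappa$ lies over $1\in P$, so it is central. Since $P$ is transitive
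on positively ordered triples of boundary points, $\kappa$ does not depend on
$x,y,z$. Using \eqref{eq:chain} at $y$, and then at $x$ and $z$, we get
\begin{align*}
e(x,y)\,e(y,z)
&=\br{d_x}{\overline{xy}}\br{\overline{xy}}{\overline{yz}}\br{\overline{yz}}{d_z}\\
&=\br{d_x}{\overline{xz}}\;\kappa\;\br{\overline{xz}}{d_z}
=\kappa\,e(x,z).
\end{align*}
Thus $c(x,y)=\kappa^{-1}e(x,y)$ satisfies (ii), and it satisfies (i) by
equivariance.

The reflection in $d_x$ acts on $S^1$ by $t\mapsto2x-t$. So $c(x,y)$ lies over
$r_{d_x}r_{d_y}=R_{2(x-y)}$, and $q(c(x,y))=T_{2(x-y)+k}$ for an integer $k$. By
(i), $k$ is a function of $y-x$, and by (ii) this function is additive. Then
$k(s)=M\,k(s/M)$ for every integer $M\geq1$, which forces $k=0$.
\end{proof}

For $n=1,2$, let $\rho_n:U\to\widehat\Gamma_T$ be the lift of
$\psi_n\circ q:U\to P_n\subset\Gamma_T$ given by (U1). Define
$$
c_n(x,y)=\rho_n\bigl(c(nx,ny)\bigr)\qquad(x<y<x+\tfrac12).
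$$
By (iii), both $c_1(x,y)$ and $c_2(x,y)$ lie over $R_{2(x-y)}\in\Gamma_T$. Their
quotient therefore belongs to the central subgroup $H_2(\Gamma_T)$.

\begin{prop}\label{prop:delta}
There is a unique homomorphism $\delta:\R\to H_2(\Gamma_T)$ such that
$$
\delta(y-x)=c_2(x,y)\,c_1(x,y)^{-1}\qquad(x<y<x+\tfrac12).
$$
The composition $\alpha\circ\delta$ is multiplication by a nonzero constant.
\end{prop}

\begin{proof}
The map $\rho_n$ sends an element of $q^{-1}(T_{nt})$ to a lift of $R_t$. Hence,
by (i), conjugation by $R_t\in\Gamma_T$ takes $c_n(x,y)$ to $c_n(x+t,y+t)$ for
both values of $n$. It fixes their quotient, which is central. So the quotient
is a function $\delta$ of $y-x\in(0,\frac12)$. For $s,t>0$ with $s+t<\frac12$,
(ii) gives
$$
c_2(0,s+t)=\delta(s)\,c_1(0,s)\,\delta(t)\,c_1(s,s+t)=\delta(s)\delta(t)\,c_1(0,s+t).
$$
Thus $\delta$ is additive on $(0,\frac12)$. It extends uniquely to a homomorphism
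on $\R$: in additive notation, $\delta(\pm s)=\pm M\delta(s/M)$ for $s>0$ and any
integer $M>2s$.

Let $h:\widehat\Gamma_T\to\Gamma_T\times_b\R$ be the lift in (U2). By
\eqref{eq:cover} and Lemma \ref{lem:beta}, the map $f\mapsto(\psi_nf,\,n\beta(f))$
is a homomorphism $\widetilde P\to\Gamma_T\times_b\R$. Its composition with $q$
lifts $\psi_n\circ q$, so it equals $h\circ\rho_n$ by the uniqueness in (U1).
For $0<s<\frac12$ we obtain from (iii)
$$
h(c_n(0,s))=\bigl(R_{-2s},\,n\beta(T_{-2ns})\bigr)=(R_{-2s},\,8\pi^2n^2s).
$$
Hence $h(\delta(s))=(1,24\pi^2s)$, first for these $s$ and then, by additivity, for
all $s$. The last assertion follows from (U2) and the cocycle formula for
$\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Rescale the variable in $\delta$ to get a homomorphism
$\sigma:\R\to H_2(\Gamma_T)$ with $\alpha\circ\sigma=\mathrm{id}$, and put
$\Phi=j\circ\sigma$. Then $gv\circ\Phi=\mathrm{id}$, which is the splitting.

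The action of $\Gamma_T$ on $S^1$ factors through $G_T$, so $p\circ\Phi$ takes
values in $\mathcal T$ by (T). Since $gv\circ p\circ\Phi=\mathrm{id}$, the map
$p\circ\Phi$ is the inverse of the isomorphism $gv:\mathcal T\to\R$. Thus $p$ maps
$\Phi(\R)$ isomorphically onto $\mathcal T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
Regard $\sigma$ as a map to $H_2(\Diff^\omega_+S^1)$. We have $\chi\circ\sigma=0$,
because there is no nonzero homomorphism $\R\to\Z$. A Fuchsian representation of
a closed surface group of genus $2$ lifts to $P_2=\SL(2,\R)$. With a suitable
orientation, the lift defines a class $\eta$ with $\chi(\eta)=1$. Then
$(m,s)\mapsto m\eta+\sigma(s-m\alpha(\eta))$ is a section of $(\chi,\alpha)$.
\end{proof}

\section{Proof of Theorem \ref{th:all}}

Here we do use Tsuboi's computations \cite{tsuboi}, which are as follows. A class
in $H_2(P_n,\SO(2))$ is represented by a surface $\Sigma$ with one boundary circle
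and a homomorphism $\pi_1\Sigma\to P_n$ sending the boundary to a rotation. A lift
to $\varphi_n(\widetilde P)$ sends the boundary to a translation $T_s$, and the
parameter $s$ gives an isomorphism $H_2(P_n,\SO(2))\cong\R$. Furthermore
$$
H_2(G_T,\SO(2))\cong\bigoplus_{n\geq1}\R,\qquad
\tau\bigl((s_n)\bigr)=\tau_1\Bigl(\sum n^2s_n\Bigr),
$$
where $\tau_1:\R\to\mathcal T$ is an isomorphism. By the exact sequence of the
pair, $(s_n)$ comes from $H_2(G_T)$ exactly when $\sum s_n\in\Z$.

We also borrow the main idea of \cite{kmm}, namely that $\varphi_n$ is an inner
automorphism of $D=\Diff^\omega_+\R$. It therefore acts trivially on $H_*(D)$.
It preserves the translation subgroup $\R\subset D$, and acts by $n^{-k}$ on the
$\Q$ vector space $H_k(\R)=\wedge^k_\Z\R$ for $k\geq1$. Hence $H_3(\R)\to H_3(D)$
is zero, and
$$
H_3(D)=\operatorname{Ker}\bigl(\partial:H_3(D,\R)\to H_2(\R)\bigr).
$$
The operators $\theta_n=n^2\varphi_n-1$ on $H_3(D,\R)$ commute with one another,
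take values in $H_3(D)$, and act on $H_3(D)$ by $n^2-1$. It follows that
\begin{equation}\label{eq:theta}
3\theta_n=\theta_2\theta_n=\theta_n\theta_2=(n^2-1)\theta_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:all}]
Passing to total spaces gives a homomorphism
$\mu:H_2(G_T,\SO(2))\to H_3(D,\R)$. On $H_2(G_T)$ it takes values in $H_3(D)$, and
there $j=\iota\circ\mu$, where $\iota:H_3(D)\to H_3(\BGo)$ is the natural map. Let
$\mu_n$ be the restriction of $\mu$ to the $n$-th summand. Then $\mu_n(s)$ is
represented by $\Sigma\times S^1$, with $\partial\Sigma$ sent to $T_s$ and the
fibre to $T_1$. In $\varphi_n\mu_1(ns)$ the boundary is sent to $T_s$ and the fibre
to $T_{1/n}$. Taking the $n$-fold cover of the fibre, we get
$$
\mu_n(s)=n\,\varphi_n\mu_1(ns)=n^2\varphi_n\mu_1(s).
$$

Define a homomorphism $\Psi:\R\to H_3(D)$ by $\Psi(s)=\theta_2\mu_1(s/3)$. By
\eqref{eq:theta},
$$
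\mu_n(s)=\mu_1(s)+\theta_n\mu_1(s)=\mu_1(s)+(n^2-1)\Psi(s).
$$
For an integer $m$ we have $\partial\mu_1(m/3)=\pm\frac m3\wedge1=0$. So
$\mu_1(m/3)\in H_3(D)$, and $\Psi(m)=\mu_1(m)$. If $\xi\in H_2(G_T)$ has
coordinates $(s_n)$, then $\sum s_n$ is an integer, and hence
$$
j(\xi)=\iota\Bigl(\sum\mu_n(s_n)\Bigr)=\iota\Psi\Bigl(\sum n^2s_n\Bigr).
$$
By (T), $gv(j(\xi))=gv\bigl(\tau_1(\sum n^2s_n)\bigr)$. If this number is zero,
then $\sum n^2s_n=0$, and so $j(\xi)=0$. Thus $gv$ is injective on $j(H_2(G_T))$.
This group contains $\Phi(\R)$, which $gv$ maps onto $\R$, so the two groups are
equal. The remaining assertions follow, because $p\circ\Phi\circ gv$ is the
identity on $\mathcal T$ and $\Phi\circ gv$ is the identity on $\Phi(\R)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bott77}
R. Bott, \emph{On the characteristic classes of groups of diffeomorphisms},
Enseign. Math. (2) \textbf{23} (1977), 209--220.

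\bibitem{bott}
R. Bott, \emph{On some formulas for the characteristic classes of group-actions},
with an appendix by R. Brooks, Lecture Notes in Math. \textbf{652}, Springer,
1978, 25--61.

\bibitem{brown}
K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. \textbf{87},
Springer, 1982.

\bibitem{coxeter}
H. S. M. Coxeter, \emph{Introduction to geometry}, second edition, Wiley, 1969.

\bibitem{ds}
J. L. Dupont and C.-H. Sah, \emph{Scissors congruences, II},
J. Pure Appl. Algebra \textbf{25} (1982), 159--195.

\bibitem{kmm}
T. Kitano, Y. Mitsumatsu and S. Morita, \emph{Real analytic lift of foliations of
Thurston and Tsuboi}, arXiv:2606.01017 (2026).

\bibitem{milnor}
J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies
\textbf{72}, Princeton University Press, 1971.

\bibitem{morita}
S. Morita, \emph{Nontriviality of the Gelfand-Fuchs characteristic classes for
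flat $S^1$-bundles}, Osaka J. Math. \textbf{21} (1984), 545--563.

\bibitem{steinberg}
R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{thurston}
W. Thurston, \emph{Noncobordant foliations of $S^3$}, Bull. Amer. Math. Soc.
\textbf{78} (1972), 511--514.

\bibitem{tsuboi}
T. Tsuboi, \emph{Foliated cobordism classes of certain foliated $S^1$-bundles over
surfaces}, Topology \textbf{23} (1984), 233--244.

\end{thebibliography}

\end{document}
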